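# A Widder theorem and the sharp life span for the porous medium equation with a weighted source

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t=\Delta u^m+a(x)u^p$ with $m>1$ and $1<p<m+2/N$, for a class of weights containing $|x|^\sigma$ and every other radially nondecreasing weight. We determine exactly which measures are initial data of nonnegative solutions, and we prove uniqueness with no condition at infinity. We also compute the life span of every datum up to universal constants. For $a=|x|^\sigma$ we deduce sharp blow-up and expansion rates without symmetry, and we settle the endpoint $p=1$.

## 1. Introduction

Let $N\ge1$ and $m>1$, and let $0\le a\in L^\infty_{\rm loc}(\mathbb R^N)$, $a\not\equiv0$. We consider
$$u_t=\Delta u^m+a(x)u^p\qquad\text{in }Q_T=\mathbb R^N\times(0,T).\tag{1}$$
A *solution* is a nonnegative continuous function on $Q_T$ satisfying (1) in distributions. Nothing is assumed as $|x|\to\infty$ or $t\to0$. A *measure* is a nonnegative Radon measure. We say that $u$ has *trace* $\mu$ if $\int u(t)\varphi\,dx\to\int\varphi\,d\mu$ as $t\to0$ for all $\varphi\in C_c(\mathbb R^N)$.

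Balls are open, $B_r=B(0,r)$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. We write
$$\theta=\frac{N}{N(m-1)+2},\qquad \alpha=\frac{\sigma+2}{\sigma(m-1)+2(p-1)},\qquad \beta=\frac{m-p}{\sigma(m-1)+2(p-1)}.$$

### Known results

For $a\equiv0$, nonnegative solutions correspond bijectively to measures satisfying a growth condition [AC, BCP, P, DK]. With a source, the best results I know are these.

* **Iagar, Latorre and Sánchez [ILS]** treat $a=|x|^\sigma$, $\sigma>0$, $1<p<m$, with bounded continuous data $u_0$. A solution exists if $|x|^{\sigma/(p-1)}u_0$ is bounded, and no bounded solution exists if this quantity tends to infinity. Data between these cases are not decided. Uniqueness is proved among solutions satisfying $u\le M(t)|x|^{-\sigma/(p-1)}$.

* **Andreucci and DiBenedetto [AD]** treat the weights $(1+|x|)^\sigma$ with $p>1$. They introduced the averaged condition (3) below. They proved existence under it for $p<m+2/N$, existence of traces with corresponding necessary conditions, and uniqueness in a class of solutions obeying a priori bounds. For $a\equiv1$ and $p\ge m+2/N$, sharp refinements are due to Ishige, Miyake and Sato [IMS].

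* **Ferreira, Iagar and Sánchez [FIS]** treat $a=|x|^\sigma$, $1<p<m$, with radial, continuous, compactly supported data. They prove $\|u(t)\|_\infty\asymp(T-t)^{-\alpha}$ and bound the radius of the support above by $C(T-t)^{-\beta}$. Their constants depend on the solution. For $p>m$ and restricted $\sigma$, universal upper bounds are in [AT].

### New results

Put $A(x,r)=\|a\|_{L^\infty(B(x,r))}$. Our hypothesis on the weight is
$$A(x,r)\le \frac{K}{|B_{2r}|}\int_{B(x,2r)}a\qquad\text{for all }x\in\mathbb R^N,\ r>0.\tag{W}$$

Every radially nondecreasing weight satisfies (W) with $K=4^N$, because $B(x,2r)$ contains a ball of radius $r/2$ on which $|y|>|x|+r$. Nonnegative subharmonic weights satisfy (W), and so does $|P|^\sigma$ for any polynomial $P$ and $\sigma>0$. Thus the weight may be nonradial, vanish on open sets, or grow arbitrarily fast.

Let $p>1$ and $\tau>0$, and put $h_\tau(r)=(r^2/\tau)^{1/(m-1)}$. This is the height at which diffusion crosses distance $r$ in time $\tau$. Call the ball $B(x,r)$ **$\tau$-active** if
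$$\tau\,A(x,r)\,h_\tau(r)^{p-1}\ge1 .$$
Define
$$[\mu]_\tau=\sup_{B(x,r)\ \tau\text{-active}}\frac{\mu(B(x,r))}{r^Nh_\tau(r)},$$
$$\rho_\tau(x)=\inf\{r:B(x,r)\text{ is }\tau\text{-active}\},\qquad H_\tau(x)=h_\tau(\rho_\tau(x)).$$

**Theorem 1.** *Let $1<p<m+2/N$ and assume (W). The following statements hold with constants $c,C>0$ depending only on $N,m,p,K$.*

*(a) Every solution has a trace. If two solutions $u,v$ on $Q_T$ have traces $\mu\le\nu$, then $u\le v$. In particular, a solution is determined by its trace.*

*(b) A measure $\mu$ is the trace of a solution on some $Q_T$ if and only if $[\mu]_1<\infty$.*

*(c) If $\mu\neq0$ and $[\mu]_1<\infty$, there is a unique $\Theta\in(0,\infty)$ with $[\mu]_\Theta=1$. The maximal existence time satisfies*
$$c\,\Theta\le T^*(\mu)\le C\,\Theta .$$

*(d) Every solution on $Q_T$, $T<\infty$, satisfies*
$$u(x,t)\le C\,(T/t)^\theta\,H_{T-t}(x).\tag{2}$$
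*If $T$ is its maximal existence time, then also $\sup_x u(x,t)/H_{T-t}(x)\ge c$ for every $t\in(0,T)$.*

**Corollary 2.** *Let $a=|x|^\sigma$, $\sigma>0$, and $1<p<m+2/N$. The constants below depend only on $N,m,p,\sigma$.*

*(a) Put $\gamma=\frac{\sigma(m-1)}{2(p-1)}$. A solution with trace $\mu$ exists if and only if*
$$\sup_x\ \langle x\rangle^{\frac{\sigma}{p-1}+N\gamma}\,\mu\big(B(x,\langle x\rangle^{-\gamma})\big)<\infty,\tag{3}$$
*and it is then unique.*

*(b) Every solution on $Q_T$ satisfies*
$$u(x,t)\le C(T/t)^\theta\min\Big\{(T-t)^{-\alpha},\ \big((T-t)|x|^\sigma\big)^{-1/(p-1)}\Big\}.$$

*(c) Let $p<m$ and let $\mu\ne0$ have compact support. Put $\zeta(t)=\sup\{|x|:u(x,t)>0\}$. For $t$ close to $T^*$,*
$$\|u(t)\|_\infty\asymp(T^*-t)^{-\alpha},\qquad \zeta(t)\asymp(T^*-t)^{-\beta}.$$

At $p=1$ the threshold becomes exponential. Put
$$\lambda^*(\mu)=\sup\Big\{\lambda>0:\int e^{\lambda|x|^\sigma}d\mu<\infty\Big\},\qquad \sup\emptyset=0 .$$

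**Theorem 3.** *Let $p=1$ and $a=|x|^\sigma$, $\sigma>0$. Then Theorem 1(a) holds. A measure $\mu$ is the trace of a solution if and only if $\lambda^*(\mu)>0$. For such $\mu\ne0$, the time $T^*(\mu)$ is finite, and*
$$T^*(\mu)\le\lambda^*(\mu)=\lim_{\varepsilon\to0}T^*(\varepsilon\mu).$$

Corollary 2(a) closes the gap in the main theorem of [ILS], for all measures and a larger range of $p$, and removes the decay assumption from uniqueness. The form of (3) is due to [AD], and I claim no novelty for Theorem 1(b) in the case of their weights. The advances beyond the works listed above are:

* the criterion and the two-sided life span for the whole class (W);
* unconditional uniqueness for measure data;
* the rates of [FIS] without symmetry and with universal constants, together with the lower bound for $\zeta$;
* the endpoint $p=1$.

The condition $p<m+2/N$ cannot be relaxed in Theorem 1. For $a\equiv1$ and $p\ge m+2/N$ we have $[\delta_0]_1<\infty$, but traces have no atoms [IMS, Theorem 1.1].

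The main step is the cascade in Lemmas 7 and 8, which needs no upper bound on the solution. The radius $\rho_\tau$ is modelled on Shen's critical radius for Schrödinger operators [S]. The weighted $L^1$ arguments follow ideas of [BCP, AD].

## 2. Preliminaries

Write $\mathcal Lu=u_t-\Delta u^m$. For a cylinder $Q$, let $\mathcal C(Q)$ be the set of continuous $u\ge0$ with $0\le\mathcal Lu\in L^\infty_{\rm loc}(Q)$. We use the following standard facts; see [V] as a general reference.

**(F1)** If $u\in\mathcal C(B\times(t_1,t_2])$ and $u,\mathcal Lu\le M$, then on each compact subset $u$ has a modulus of continuity depending only on $N,m,M$ and the geometry [D].

**(F2)** The comparison principle for $\mathcal L$ holds on bounded cylinders over balls. On such a cylinder, $\mathcal Lw=f$ with $0\le f\in L^\infty$ has a continuous solution vanishing on the parabolic boundary. For $u,v\in\mathcal C$, Kato's inequality holds in distributions:
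$$\partial_t(u-v)_+\le\Delta(u^m-v^m)_++(\mathcal Lu-\mathcal Lv)_+ .$$

These facts apply to distributional solutions. Indeed, by uniqueness of very weak solutions of the Dirichlet problem [V, Ch. 6], members of $\mathcal C$ are locally limits of smooth positive solutions with regularized data.

**(F3)** For a compactly supported measure $\nu$, the equation $\mathcal LU=0$ has a unique solution $U=S(t)\nu$ with trace $\nu$ [P, BCP, DK]. It has these properties:

* It is monotone in $\nu$, and its support is bounded on bounded time intervals.
* If $\nu_j\to\nu$ weakly, with supports in a fixed ball, then $S(t)\nu_j\to S(t)\nu$ locally uniformly in $\mathbb R^N\times(0,\infty)$.
* $S(t)\delta_0$ is the Barenblatt solution.
* If $0\le f\in C_c$, then $S(t)f$ is continuous up to $t=0$. It is supported within distance $C(t\|f\|_\infty^{m-1})^{1/2}$ of $\operatorname{supp}f$.

**(F4)** For $0\le f\in C_c$, the problem
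$$\mathcal Lu=\min(a,n)\min(u,n)^p,\qquad u(0)=f,$$
whose source is globally Lipschitz in $u$, has a global solution $u\geq 0$. It is continuous up to $t=0$ and compactly supported on bounded time intervals.

**Scaling.** Let $r,h>0$ and $\tau=r^2h^{1-m}$. Then
$$\tilde u(y,s)=h^{-1}u(x_0+ry,\tau s),\qquad \tilde a(y)=r^2h^{p-m}a(x_0+ry)\tag{4}$$
turns (1) into the same equation with weight $\tilde a$. It preserves (W) with the same $K$, and $[\tilde\mu]_s=[\mu]_{\tau s}$.

**Lemma 4.** *If $u\in\mathcal C(Q_T)$ has trace $\mu$, and $\nu\le\mu$ has compact support, then $S(t)\nu\le u(t)$.*

*Proof.* Take $\chi\in C_c$ with $0\le\chi\le1$ and $\chi=1$ on $\operatorname{supp}\nu$. Comparison in a large ball gives $S(t-s)(\chi u(s))\le u(t)$ for $0<s<t$. Letting $s\to0$ and using (F3), we get $S(t)\nu\le S(t)(\chi\mu)\le u(t)$. ∎

**Lemma 5.** *Let $u,v\in\mathcal C(Q_T)$ have traces $\mu\le\nu$, and suppose $\mathcal Lu-\mathcal Lv\le b\,(u-v)_+$ with $b=b(x,t)\ge0$. Assume there are $0\le g\in L^1(0,T)$ and a smooth $\psi>0$ on $\mathbb R^N\times[0,T]$ such that*

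1. $\psi_t+b\psi\le g\psi$;
2. $u^{m-1}\big(|\Delta\psi|+\langle x\rangle^{-1}|\nabla\psi|+\langle x\rangle^{-2}\psi\big)\le g\psi$;
3. $\sup_{0<t<T}\int_{|x|>R}u\psi\,dx\to0$ *as* $R\to\infty$.

*Then $u\le v$.*

*Proof.* Put $z(t)=\int(u-v)_+\psi\,dx$. Let $\chi_R$ be a standard cutoff equal to $1$ on $B_R$ and supported in $B_{2R}$. Test Kato's inequality with $\psi\chi_R$, use $(u^m-v^m)_+\le mu^{m-1}(u-v)_+$, and let $R\to\infty$. This gives
$$z(t)\le z(s)+C\int_s^tgz\qquad(0<s<t<T).$$

By Lemma 4, $U=S(\cdot)(\mu|_{B_{2R}})$ lies below both $u$ and $v$. Hence $(u-v)_+\le u-U$. Since $u$ and $U$ have the same trace in $B_{2R}$, we have $\int(u-U)\psi\chi_R\,dx\to0$ as $s\to0$. With condition 3, this gives $z(s)\to0$. Gronwall's lemma yields $z\equiv0$. ∎

## 3. A local bound and a cascade

In this section $1\le p<m+2/N$, and (W) is not assumed. Estimates like the next one appear in [AD]. We prove it by point selection, as in [PQS].

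**Lemma 6.** *Let $u\in\mathcal C(B(x_0,r)\times(0,t])$ satisfy $\mathcal Lu\le Au^p$, with a constant $A\ge0$. Suppose $\int_{B(x_0,r)}u(s)\le M$ for $0<s\le t$. Then, with $C=C(N,m,p)$,*
$$u(x_0,t)\le C\Big(Mr^{-N}+M^{2\theta/N}t^{-\theta}+(AM^{2/N})^{1/(m+2/N-p)}\Big).$$

*Proof.* We may assume $M>0$. By (F1) there is $\delta>0$ with this property: if $v\in\mathcal C(B_1\times(-1,0])$ satisfies $v\le2$, $\mathcal Lv\le2^p$ and $v(0,0)=1$, then $\int_{B_1}v(0)>\delta$. For $k>0$ put
$$\ell(k)=\Big(\frac M{\delta k}\Big)^{1/N},\qquad d(k)=\ell(k)^2k^{1-m}=(M/\delta)^{2/N}k^{-1/\theta}.$$

Suppose the estimate fails for a sufficiently large $C$. Then $k_0=u(x_0,t)$ satisfies
$$\sum_{j\ge0}\ell(2^jk_0)\le\frac r2,\qquad \sum_{j\ge0}d(2^jk_0)\le\frac t2,\qquad A\ell(k)^2k^{p-m}\le1\quad(k\ge k_0).$$

Start from $(x_0,s_0)=(x_0,t)$. Suppose $(x_j,s_j)$ has been chosen, with $k_j=u(x_j,s_j)\ge2^jk_0$. Then the cylinder
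$$B(x_j,\ell(k_j))\times(s_j-d(k_j),s_j]$$
contains a point $(x_{j+1},s_{j+1})$ where $u>2k_j$. Otherwise, scaling and the choice of $\delta$ would give
$$\int_{B(x_j,\ell(k_j))}u(s_j)>\delta k_j\ell(k_j)^N=M .$$
All these cylinders lie in the compact set $\overline B(x_0,r/2)\times[t/2,t]$, while $k_j\to\infty$. This contradicts continuity. ∎

**Lemma 7 (amplification).** *There is $t_0=t_0(N,m)$ such that, for every $D>0$, there is $\Lambda=\Lambda(N,m,p,D)$ with the following property. Let $u$ solve (1) on $Q_T$, $T>3t_0$, with trace $\mu$. If $\mu(B_1)\ge1$ and $\int_{B_1}a\ge\Lambda$, then $u(t)\ge D$ on $B_2$ for some $t\in(0,3t_0]$.*

*Proof.* The Barenblatt solution is positive near $\{0\}\times[1,2]$. By (F3) there are therefore $\varepsilon,c>0$ such that $S(t)\nu\ge c$ on $B_{2\varepsilon}\times[1,2]$ for every probability measure $\nu$ on $\overline B_{4\varepsilon}$. Rescaling and applying Lemma 4, we obtain $c_0,t_0>0$ such that, for every $M>0$,
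$$\mu(B_4)\ge M\ \Longrightarrow\ u\ge c_0M\ \text{ on }\big(B_2\times[t_0M^{1-m},2t_0M^{1-m}]\big)\cap Q_T.\tag{5}$$
In particular $u\ge c_0$ on $B_2\times[t_0,2t_0]$.

Put $M=\max(1,D/c_0)$. It suffices to find $t_1\in[t_0,2t_0]$ with $\int_{B_4}u(t_1)\ge M$, since we can then apply (5) to $u(\cdot+t_1)$.

Suppose there is no such $t_1$. Let $w$ solve
$$\mathcal Lw=c_0^p\,a\,\mathbf 1_{B_1}\quad\text{in }B_4\times(t_0,2t_0]$$
with zero parabolic boundary data. By comparison $w\le u$, so $\int_{B_4}w(t)\le M$. Lemma 6 with $A=0$ and $r=1$ gives
$$w(x,t)\le C(M)(t-t_0)^{-\theta}\qquad\text{for }2\le|x|\le3 .$$

Test the equation for $w$ with a cutoff $\varphi\in C_c^\infty(B_3)$ equal to $1$ on $B_2$:
$$t_0c_0^p\Lambda\le\int w(2t_0)\varphi+\int_{t_0}^{2t_0}\!\!\int w^m|\Delta\varphi|\le M+C(M)\int_0^{t_0}s^{-\theta(m-1)}ds .$$
Since $\theta(m-1)<1$, the right side is finite. It does not depend on $a$, so we have a contradiction for large $\Lambda$. ∎

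**Lemma 8 (cascade).** *Let $\kappa>2/(m-1)$. There are $\Lambda,C$, depending only on $N,m,p,\kappa$, with the following property. Let $u$ solve (1) on $Q_T$ with trace $\mu$. Given $r_0,h_0>0$, put $r_j=2^jr_0$ and $h_j=2^{\kappa j}h_0$. If*
$$\mu(B(x_0,r_0))\ge h_0r_0^N\quad\text{and}\quad r_j^{2-N}h_j^{p-m}\int_{B(x_0,r_j)}a\ge\Lambda\quad\text{for all }j\ge0,$$
*then $T\le Cr_0^2h_0^{1-m}$.*

*Proof.* Take $\Lambda$ from Lemma 7 with $D=2^\kappa/|B_1|$. Put $\tau_j=r_j^2h_j^{1-m}$. By the choice of $\kappa$,
$$\bar t:=3t_0\sum_{j\geq0}\tau_j=Cr_0^2h_0^{1-m}.$$

Suppose $T>\bar t$, and put $s_0=0$. Assume that at time $s_j$ the mass in $B(x_0,r_j)$ is at least $h_jr_j^N$. Apply Lemma 7 to $u(\cdot+s_j)$, scaled by (4) with $r=r_j$ and $h=h_j$. It gives $s_{j+1}\in(s_j,s_j+3t_0\tau_j]$ with
$$u(s_{j+1})\ge Dh_j\quad\text{on }B(x_0,r_{j+1}).$$
The mass in this ball is at least $h_{j+1}r_{j+1}^N$, so the induction continues.

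Thus $u(x_0,s_j)\to\infty$, with $s_j\in[s_1,\bar t\,]\subset(0,T)$ for $j\geq1$. This contradicts continuity. ∎

## 4. Active balls

In Sections 4–6 we assume $1<p<m+2/N$.

The ball $B(x,r)$ is $\tau$-active exactly when
$$\tau^{m-p}r^{2(p-1)}A(x,r)^{m-1}\ge1 .$$
So $0<\rho_\tau<\infty$, and a ball containing an active ball is active. Hence
$$\rho_\tau(y)\le r+|y-x|\qquad\text{if }B(x,r)\text{ is }\tau\text{-active}.\tag{6}$$
In particular $\rho_\tau$ is 1-Lipschitz. Letting $r$ tend to $\rho_\tau(x)$ from below and from above gives, respectively,
$$\tau A(x,\rho_\tau(x))H_\tau(x)^{p-1}\le1,\qquad \mu(B(x,\rho_\tau(x)))\le[\mu]_\tau\,\rho_\tau(x)^NH_\tau(x).\tag{7}$$

By (6), $H_\tau\le CH_\tau(x)$ on $B(x,\rho_\tau(x))$, and $H_\tau\le Ch_\tau(r)$ on an active ball of radius $r$. Therefore
$$\tau aH_\tau^{p-1}\le C\ \text{ a.e.},\qquad [f]_\tau\le C\sup(f/H_\tau)\ \text{ for functions }f\ge0.\tag{8}$$

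Let $\lambda>0$ and $k=\max\{1,\lambda^{(p-m)/(2(p-1))}\}$. If $B(x,r)$ is $\tau$-active, then $B(x,kr)$ is $\lambda\tau$-active. It follows that
$$[\mu]_{\lambda\tau}\ge\omega(\lambda)[\mu]_\tau,\qquad \omega(\lambda)=\lambda^{\frac1{m-1}}k^{-N-\frac2{m-1}}=\min\Big\{\lambda^{\frac1{m-1}},\lambda^{\frac{2+N(m-p)}{2(p-1)}}\Big\}.\tag{9}$$
Both exponents in the minimum are positive. Applying (9) with $\lambda$ and $1/\lambda$ shows that finiteness of $[\mu]_\tau$ does not depend on $\tau$. It also shows that, if $\mu\neq0$ and $[\mu]_1<\infty$, then $\tau\mapsto[\mu]_\tau$ is an increasing homeomorphism of $(0,\infty)$.

**Lemma 9.** *Let $t_1\le\tau$ and $u\in\mathcal C(\mathbb R^N\times(0,t_1])$. Suppose $\mathcal Lu\le au^p$ and $[u(t)]_\tau\le M$ for $0<t\le t_1$. Then*
$$u(x,t)\le C(M)(\tau/t)^\theta H_\tau(x).$$
*In particular, when $\tau=1$,*
$$u^{m-1}\le g\rho_1^2,\qquad au^{p-1}\le g,\qquad g(t):=C(M)\big(t^{-\theta(m-1)}+t^{-\theta(p-1)}\big)\in L^1(0,1).\tag{10}$$

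*Proof.* Scale around $x$ with $r=\rho_\tau(x)$ and $h=H_\tau(x)$. By (7), the new weight is at most $1$ on $B_1$, and the mass in $B_1$ is at most $M$. Lemma 6 gives the first bound. Then (10) follows from (8), and $\theta(p-1)<1$ because $p<m+2/N$. ∎

Under the same hypotheses, with $\tau=1$, (10) gives
$$\Big|\int u(t)\varphi-\int u(s)\varphi\Big|\le C_\varphi M\int_s^tg\qquad(\varphi\in C_c^\infty,\ 0<s<t\le t_1).\tag{11}$$

## 5. Proof of Theorem 1

**Step 1: the necessary condition.** We show that a solution on $Q_T$, $T<\infty$, with trace $\mu$ satisfies
$$[\mu]_T\le C.\tag{12}$$

Suppose $[\mu]_\tau>1$ for some $\tau$. Then some $\tau$-active ball satisfies $\mu(B(x,r))\ge r^Nh_\tau(r)$. After scaling by (4), we have a solution on $Q_{T/\tau}$ with $\mu(B_1)\ge1$ and $A(0,1)\ge1$. By (W),
$$\int_{B_R}a\ge|B_R|/K\qquad(R\ge2).$$

Since $p>1$, we can choose $\kappa>2/(m-1)$ with $\kappa(m-p)\le2$. Take $r_0\ge2$ and $h_0=r_0^{-N}$. In the notation of Lemma 8,
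$$r_j^{2-N}h_j^{p-m}\int_{B_{r_j}}a\ \ge\ \frac{|B_1|}K\,r_0^{2+N(m-p)}\,2^{j(2-\kappa(m-p))}.$$
As $2+N(m-p)>0$, the right side is at least $\Lambda$ for all $j$ once $r_0=r_0(N,m,p,K)$ is large. Lemma 8 gives $T/\tau\le C_1$.

Consequently $[\mu]_{T/(2C_1)}\le1$, and (9) gives (12).

For an arbitrary solution $u$ on $Q_T$, the shifted solution $u(\cdot+t)$ has trace $u(t)$. Hence
$$[u(t)]_{T-t}\le C\qquad(0<t<T).\tag{13}$$

**Step 2: the bound (2).** Fix $t$, and put $\tau=T-t$ and $d=\min(t,\tau)$. By (13) and (9), $[u(s)]_\tau\le C$ for $s\le t$. Lemma 9 on the interval $(t-d,t]$ gives $u(x,t)\le C(\tau/d)^\theta H_\tau(x)$. Since $\tau/d\le T/t$, this proves (2).

**Step 3: traces and comparison.** Fix $\tau<T$. By (13) and (9), $\sup_{t\le\tau}[u(t)]_\tau\le M<\infty$. Scale so that $\tau=1$. Then (11) and the local mass bounds show that $u$ has a trace $\mu$.

Let $v\in\mathcal C(Q_T)$ satisfy $\mathcal Lv\ge av^p$ and have trace $\nu\ge\mu$. We apply Lemma 5 on $Q_1$ with
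$$b=p\,a\,u^{p-1},\qquad \psi=\langle x\rangle^{-k},\qquad k>N+\tfrac2{m-1}.$$
Conditions 1 and 2 follow from (10) and $\rho_1(x)\le\rho_1(0)+|x|$, after multiplying $g$ by a constant. Condition 3 follows by summing over dyadic annuli, because
$$\int_{B_R}u(t)\le MR^{N+2/(m-1)}\qquad(R>\rho_1(0)).$$
Thus $u\le v$. Since $\tau<T$ was arbitrary, (a) is proved, and comparison also holds with supersolutions $v$ of this kind.

**Step 4: existence.** We show that there is $\varepsilon_0=\varepsilon_0(N,m,p)>0$ such that
$$[\mu]_\tau\le\varepsilon_0\ \Longrightarrow\ \text{there is a solution on }Q_\tau\text{ with trace }\mu.\tag{14}$$

Scale so that $\tau=1$. Let $f_n$ be the mollification of $\mu|_{B_n}$ at a radius
$$\delta_n\le\min\Big\{\tfrac1n,\ \tfrac12\min_{\overline B_{n+1}}\rho_1\Big\}.$$
By (6), an active ball $B(x,r)$ that meets $B_{n+1}$ has $r\ge\delta_n$. So $\int_{B(x,r)}f_n\le\mu(B(x,2r))$, and $[f_n]_1\le C\varepsilon_0$.

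Let $u_n$ be given by (F4) with datum $f_n$, and put $y(t)=[u_n(t)]_1$. The function $y$ is continuous, by (8) applied to $|u_n(t)-u_n(s)|$.

Suppose $y\le1$ on $[0,t_1]$, where $t_1\le1$. Then (10) holds there with $M=1$. Given an active ball $B(x,r)$, take a cutoff $\varphi$ equal to $1$ on it, supported in $B(x,2r)$, with $|\Delta\varphi|\le Cr^{-2}$. On $B(x,2r)$ we have $\rho_1\le3r$. Testing with $\varphi$ therefore gives
$$\int_{B(x,r)}u_n(t)\le\int_{B(x,2r)}f_n+C\int_0^tg(s)\int_{B(x,2r)}u_n(s)\,dx\,ds .$$
The doubled ball is active, so $y(t)\le C\varepsilon_0+C\int_0^tgy$. For small $\varepsilon_0$, Gronwall's lemma gives $y\le1/2$ on $[0,t_1]$. By continuity, $y\le1$ on all of $[0,1]$.

By Lemma 9 and (F1), a subsequence of $(u_n)$ converges locally uniformly in $Q_1$ to a solution of (1). Estimate (11) holds for $u_n$ down to $s=0$, uniformly in $n$. So the limit has trace $\mu$, which proves (14).

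**Step 5: conclusion.** Part (b) follows from (12), (14) and (9).

By (a), the solutions with trace $\mu$ glue to a maximal one. By (12), (14) and (9), a solution exists on $Q_{c\Theta}$, and none exists on $Q_T$ for $T>C\Theta$. This is (c).

By uniqueness, the life span of the datum $u(t)$ is $T^*-t$. So (14) forces $[u(t)]_{2(T^*-t)}>\varepsilon_0$, and (9) gives
$$[u(t)]_{T^*-t}\ge c.\tag{15}$$
With (8), this is the lower bound in (d). ∎

## 6. Power weights

### Proof of Corollary 2

Here $A(x,r)=(|x|+r)^\sigma$. Hence
$$\tau(|x|+\rho_\tau)^\sigma H_\tau^{p-1}=1,\qquad \rho_\tau^2=\tau H_\tau^{m-1}.$$
So the larger of $\tau|x|^\sigma H_\tau^{p-1}$ and $\tau\rho_\tau^\sigma H_\tau^{p-1}$ lies in $[2^{-\sigma},1]$. This gives
$$H_\tau(x)\asymp\min\big\{\tau^{-\alpha},(\tau|x|^\sigma)^{-1/(p-1)}\big\}.\tag{16}$$
Part (b) now follows from (2).

**(a)** By (16), $H_1\asymp\langle x\rangle^{-\sigma/(p-1)}$ and $\rho_1\asymp R(x):=\langle x\rangle^{-\gamma}$. Thus (3) says that
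$$\mu(B(x,R(x)))\le M R(x)^NH_1(x)\quad\text{for some $M$ and all }x.$$
This follows from $[\mu]_1<\infty$, because $B(x,CR(x))$ is active.

Conversely, assume (3), and let $B(x,r)$ be 1-active. By (6), $R\le Cr$ and $H_1\le Cr^{2/(m-1)}$ on this ball. Vitali's lemma covers it by balls $B(y_i,R(y_i))$ with $y_i\in B(x,r)$, such that the balls $B(y_i,R(y_i)/5)$ are disjoint. Hence
$$\mu(B(x,r))\le CMr^{2/(m-1)}\sum_iR(y_i)^N\le CMr^{N+2/(m-1)}.$$
So $[\mu]_1<\infty$, and Theorem 1 applies.

**(c)** Write $T=T^*$. Suppose $au^{p-1}\le g(t)$ on $(0,T')$, where $T'<T$ and $g$ is integrable and continuous. Put $G(t)=\int_0^tg$ and
$$v(t)=e^{G(t)}S\Big(\int_0^te^{(m-1)G}\Big)\mu .$$
Then $\mathcal Lv=gv$. Lemma 5, with $b=g$ and $\psi$ as in Step 3, gives $u\le v$. By (10) such a $g$ exists, so $\zeta(T/2)<\infty$.

Put $\tau_j=2^{-j}T$ and $t_j=T-\tau_j$ for $j\geq1$. On $[t_j,t_{j+1}]$, part (b) gives $u\le C\tau_j^{-\alpha}$ and $au^{p-1}\le C/\tau_j$. Use the same barrier, started at $t_j$, together with (F3):
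$$\zeta(t)\le\zeta(t_j)+C\tau_j^{(1-\alpha(m-1))/2}=\zeta(t_j)+C\tau_j^{-\beta}\qquad(t_j\le t\le t_{j+1}).$$
Put $\tau=T-t$. Since $\beta>0$, summation gives $\zeta(t)\le\zeta(T/2)+C\tau^{-\beta}$. Hence $\zeta(t)\le 2C\tau^{-\beta}$ for $t$ close to $T$.

By (15), some $\tau$-active ball $B(x,r)$ carries mass at least $cr^Nh_\tau(r)$. It contains a point $y$ with $|y|\le\zeta(t)$. By (6) and (16), $2r\ge\rho_\tau(y)\ge c\tau^{-\beta}$. Therefore
$$c\,\tau^{-\alpha-N\beta}\le\int u(t)\le|B_1|\,\zeta(t)^N\|u(t)\|_\infty .$$
The upper bounds for $\zeta(t)$ and $\|u(t)\|_\infty$ now imply both lower bounds. ∎

### A solution can cease to exist while staying bounded

The next example shows that compact support cannot be dropped in Corollary 2(c). It also shows that the $L^\infty$ blow-up stated in [ILS, Theorem 1.4] needs more than the hypothesis $u_0=O(|x|^{-\sigma/(p-1)})$.

**Proposition 10.** *Let $a=|x|^\sigma$, $\sigma>0$, $1<p\le m$ and $T>0$. There is a smooth datum $u_0\asymp\langle x\rangle^{-\sigma/(p-1)}$ with $T^*(u_0)=T$ and $u\le1$ on $Q_T$.*

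*Proof.* Put
$$Z=1+(p-1)(T-t)(k+\langle x\rangle^\sigma),\qquad v=Z^{-1/(p-1)}\le1 .$$
We have $|\nabla Z|+|\Delta Z|\le CZ$, with $C$ independent of $k\geq0$. So $|\Delta v^m|\le Cv^m\le Cv^p$. Since $v_t=(k+\langle x\rangle^\sigma)v^p$, we get $\mathcal Lv\ge|x|^\sigma v^p$ for large $k$.

Take $u_0=v(0)$. By Step 3, $u\le v$ for $t<\min(T,T^*)$. If $T^*<T$, then $[u(t)]_1$ stays bounded as $t\to T^*$, by (8) and (16). This contradicts (15) and (9).

Suppose instead that $T<T'<T^*$. Then $u$ is bounded on $Q_{T'}$, by $u\le v$ and (2). We use Kaplan's method [K]. The function
$$\varphi(y)=\big(1-|y-x|^2/R^2\big)_+^3\quad\text{satisfies}\quad\Delta\varphi\ge-CR^{-2}\varphi.\tag{17}$$
Take $R=|x|^{1/2}$ and $z(t)=|x|^{\sigma/(p-1)}\int u(t)\varphi\big/\int\varphi$. By Jensen's inequality, as $|x|\to\infty$,
$$z'\ge(1-o(1))z^p-o(1)z,\qquad z(0)\to((p-1)T)^{-1/(p-1)} .$$
So $z$ blows up by time $T+o(1)<T'$, a contradiction. ∎

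## 7. Proof of Theorem 3

Now $p=1$ and $a=|x|^\sigma$. Put $q=\theta(m-1)<1$ and $\kappa=(2+\sigma)/(m-1)$. Constants in this section may depend on the fixed times and on the mass bounds.

**Step 1: a uniform mass bound.** For every $x$ we have $\int_{B(x,r)}a\ge cr^{N+\sigma}$. So there is $\varepsilon_1>0$ such that the condition on the weight in Lemma 8 holds whenever $h_0\le\varepsilon_1r_0^\kappa$. Taking $h_0$ small shows that no solution with nonzero trace is global.

Let $u$ be a solution on $Q_T$. Taking $h_0=\varepsilon_1r_0^\kappa$ gives
$$\int_{B(x,r_0)}u(t)\ge\varepsilon_1r_0^{N+\kappa}\ \Longrightarrow\ T-t\le Cr_0^{-\sigma}.$$
Fix $0<\lambda<\lambda'<T$. Choosing $r_0$ large, we obtain $\int_{B(x,2)}u(t)\le M$ for all $x$ and all $t\le\lambda'$.

Lemma 6, with $r=1$ and $A=(1+|x|)^\sigma$, now gives
$$u(x,t)\le C\Big(\sup_{s\le t}\int_{B(x,1)}u(s)\Big)^{2\theta/N}\big(t^{-\theta}+\langle x\rangle^{\sigma\theta}\big).\tag{18}$$

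**Step 2: exponential decay.** Let $|x|\ge3$. Take $\varphi$ from (17) with $R=2$, and put $Y(t)=\int u(t)\varphi$. By (18),
$$Y'\ge\big((|x|-2)^\sigma-Ct^{-q}-C|x|^{\sigma q}\big)Y .$$
Integrate from $t$ to $\lambda'$, and use $Y(\lambda')\le M$ and $q<1$. Uniformly in $0<t\le\lambda'$,
$$\int_{B(x,1)}u(t)\le\exp\big(-(\lambda'-t)|x|^\sigma+o(|x|^\sigma)\big)\qquad(|x|\to\infty).$$
With $\eta=(\lambda'-\lambda)/2$, it follows that
$$E(t):=\int u(t)\,e^{(\lambda+\eta-t)\langle x\rangle^\sigma}dx\quad\text{is bounded on }(0,\lambda].\tag{19}$$
Inserting (19) into (18) gives
$$u(x,t)\le Ct^{-\theta}e^{-c|x|^\sigma}\qquad(0<t\le\lambda).\tag{20}$$
The passage from (19) to (20) uses only $0\le\mathcal Lu\le|x|^\sigma u$ and the bound on $E$ up to time $t$.

**Step 3: traces and comparison.** By (20) and the mass bound, (11) holds with $g=Ct^{-q}$. So $u$ has a trace $\mu$. By (19), $\int e^{\lambda|x|^\sigma}d\mu<\infty$. Since $\lambda<T$ was arbitrary, $T\le\lambda^*(\mu)$.

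For comparison, apply Lemma 5 on $Q_\lambda$ with $b=|x|^\sigma$ and $\psi=e^{(\lambda-t)\langle x\rangle^\sigma}$. Condition 1 holds because $\psi_t+b\psi\le0$. Condition 2 follows from (20), since $|\nabla\psi|/\psi$ and $|\Delta\psi|/\psi$ grow at most polynomially. Condition 3 follows from (19).

**Step 4: existence.** Fix any $0<\lambda<\lambda'$ and put $\eta=(\lambda'-\lambda)/2$. Suppose that $I=\int e^{\lambda'|x|^\sigma}d\mu$ is finite.

Let $u_n$ be given by (F4), with datum the mollification of $\mu|_{B_n}$ at radius $1/n$. Define $E_n$ as in (19). Then $E_n(0)\le CI$.

As long as $E_n\le1$ and $t\le\lambda$, the bound (20) holds for $u_n$ uniformly in $n$. Testing with the weight in (19) then gives $E_n'\le Ct^{-q}E_n$. Hence there is $I_0=I_0(N,m,\sigma,\lambda,\lambda')>0$ such that $I\le I_0$ implies $E_n\le1$ on $[0,\lambda]$. As in Step 4 of Section 5, a subsequence converges to a solution on $Q_\lambda$ with trace $\mu$.

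If $\lambda<\lambda'<\lambda^*(\mu)$, this applies to $\varepsilon\mu$ for all small $\varepsilon$. Together with $T^*(\varepsilon\mu)\le\lambda^*(\mu)$, it proves $T^*(\varepsilon\mu)\to\lambda^*(\mu)$.

Finally, let $\mu$ be any measure with $\lambda^*(\mu)>0$. The scaling (4) with $x_0=0$ and $h=r^\kappa$ leaves the equation unchanged. The scaled datum satisfies
$$\int e^{2|y|^\sigma}d\tilde\mu=r^{-N-\kappa}\int e^{2r^{-\sigma}|x|^\sigma}d\mu\longrightarrow0\qquad(r\to\infty).$$
So for large $r$ the construction applies to $\tilde\mu$ with $\lambda=1$ and $\lambda'=2$. Scaling back gives a solution with trace $\mu$. ∎
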